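# Polarized $\Lambda_b\to\Lambda_c(\to\Lambda\pi)\ell\bar\nu$ as a Complete Experiment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the decay $\Lambda_b^0\to\Lambda_c^+(\to\Lambda^0\pi^+)\ell^-\bar\nu$ of a polarized $\Lambda_b$, with a massive lepton and all ten dimension-six operators, including those with right-handed neutrinos. Summed over the lepton spin, its distribution has 36 angular observables. We determine what they reveal when the values of the form factors are unknown. We obtain necessary and sufficient criteria for tensor interactions and for right-handed neutrinos, and the complete list of linear sum rules. For generic couplings to left-handed neutrinos, the observables at a single $q^2$ exclude every alternative theory with right-handed neutrinos and give the longitudinal lepton polarization in closed form. They also fix all ten transversity amplitudes up to a common phase and an at most fourfold ambiguity, which is absent without tensor interactions. The $\Lambda_b$ polarization is indispensable: in the heavy-quark limit, a scalar–tensor interaction with a right-handed neutrino reproduces every unpolarized Standard Model observable.

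## 1 Introduction

The measurements of $R(D)$ and $R(D^*)$ [2] have made $b\to c\tau\bar\nu$ transitions a testing ground for New Physics (NP). If a deviation from the Standard Model (SM) is confirmed, one would like to identify the responsible operators without relying on calculated form factors. Böer, Kokulu, Toelstede and van Dyk [1] obtained the ten angular observables of $\Lambda_b\to\Lambda_c(\to\Lambda\pi)\ell\bar\nu$ for an unpolarized $\Lambda_b$ and left-handed neutrinos. They found that these depend on 22 of the 25 real bilinears of Wilson coefficients, which can be extracted once the form factors are supplied. Here we show that for a polarized $\Lambda_b$, as produced in $Z$ decays [3, 4], the amplitudes themselves can be reconstructed without such input.

The unpolarized analysis has since been extended to the visible $\tau$ decay products [5, 6], to further observables [7] and to CP violation [8]. Right-handed neutrinos are treated in refs. [9, 10]. Polarized distributions with left-handed neutrinos were derived in refs. [11, 12], and their neutral-current analogue in ref. [13].

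The closest work on the inverse problem is that of Algueró et al. [14] on $\bar B\to D^*\ell\bar\nu$, which uses the amplitude symmetries of ref. [15]; see ref. [16] for $B_c\to J/\psi\,\tau\bar\nu$. These papers derive form-factor-independent relations in the absence of tensor operators. Ref. [14] finds no relation once tensors are allowed, and its test for right-handed neutrinos assumes real couplings and no tensors. Our reconstruction and our test for right-handed neutrinos need neither assumption.

Section 2 contains the distribution and our three main results. In section 3 we use the heavy-quark limit to show that neither the polarization nor the discrete ambiguity can be dispensed with. Section 4 summarizes. The appendices derive the amplitudes and show that the $\tau$ direction need not be measured.

## 2 Analytical Results

We use the effective Hamiltonian

$$
\mathcal H^{\rm eff}=\frac{4G_F}{\sqrt2}V_{cb}\sum_i\big(C_i\,\mathcal O_i+\tilde C_i\,\tilde{\mathcal O}_i\big),\tag{2.1}
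$$

$$
\begin{aligned}
\mathcal O_{V,L(R)}&=[\bar c\gamma^\mu P_{L(R)}b][\bar\ell\gamma_\mu P_L\nu],\qquad
\mathcal O_{S,L(R)}=[\bar cP_{L(R)}b][\bar\ell P_L\nu],\\
\mathcal O_T&=[\bar c\sigma^{\mu\nu}b][\bar\ell\sigma_{\mu\nu}P_L\nu].
\end{aligned}\tag{2.2}
$$

The $\tilde{\mathcal O}_i$ have $P_R\nu$ in place of $P_L\nu$. Throughout, a tilde marks the right-handed neutrino. We abbreviate

$$
C_{V,\pm}=C_{V,L}\pm C_{V,R},\quad C_{S,\pm}=C_{S,L}\pm C_{S,R},\quad m_\pm=m_{\Lambda_b}\pm m_{\Lambda_c},\quad s_\pm=m_\pm^2-q^2,\quad r=\frac{m_\ell}{\sqrt{q^2}}.
$$

We take one massless neutrino of each chirality, neglect QED corrections, and assume $0<m_\ell^2<q^2<m_-^2$. The $\Lambda_b$ polarization $P$ and the $\Lambda_c^+\to\Lambda^0\pi^+$ asymmetry parameter $\alpha$ are taken to be known and nonzero.

### 2.1 Angular Distribution

Let $\theta_\ell$ be the lepton helicity angle, $x=\cos\theta_\ell$ and $y=\sin\theta_\ell$. Let $\hat k$ be the $\Lambda$ direction in the $\Lambda_c$ rest frame and $\hat p$ the $\Lambda_b$ polarization axis. The frames are specified in appendix A.

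An amplitude is a $2\times2$ matrix whose row is the $\Lambda_c$ spin $\lambda$ and whose column is the $\Lambda_b$ spin $\kappa$. We also write it as a vector in $\mathbb C^4$:

$$
\begin{pmatrix}X_\uparrow&X_+\\X_-&X_\downarrow\end{pmatrix}\ \leftrightarrow\ X=(X_+,X_\uparrow,X_\downarrow,X_-).\tag{2.3}
$$

Indices $i,j$ run over all four entries, and $k,l$ over $\uparrow,\downarrow$. The distribution is

$$
\frac{d^6\Gamma}{dq^2\,dx\,d\Omega_p\,d\Omega_k}=\frac{3}{32\pi^2}\sum_{ij}M_{ij}(x)\,(1+\alpha\,\hat k\cdot\vec\sigma)_{\lambda_j\lambda_i}\,(1+P\,\hat p\cdot\vec\sigma)_{\kappa_i\kappa_j}.\tag{2.4}
$$

Here $M=\sum\psi\psi^\dagger$ is summed over the neutrino chirality and the lepton helicity. Appendix A gives

$$
\begin{aligned}
\psi^{L,-}&=\big((1+x)a_+,\ -ya_\uparrow,\ -ya_\downarrow,\ -(1-x)a_-\big),\\
\psi^{L,+}&=\big(y\beta_+,\ t_\uparrow+x\beta_\uparrow,\ t_\downarrow+x\beta_\downarrow,\ y\beta_-\big),\\
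\psi^{R,+}&=\big((1-x)\tilde a_+,\ y\tilde a_\uparrow,\ y\tilde a_\downarrow,\ -(1+x)\tilde a_-\big),\\
\psi^{R,-}&=\big(y\tilde\beta_+,\ \tilde t_\uparrow+x\tilde\beta_\uparrow,\ \tilde t_\downarrow+x\tilde\beta_\downarrow,\ y\tilde\beta_-\big).
\end{aligned}\tag{2.5}
$$

It is useful to trade $(\beta,t)$ for the vectors

$$
u=\Big(\beta_+,\frac{\beta_\uparrow-t_\uparrow}{2},\frac{\beta_\downarrow-t_\downarrow}{2},0\Big),\qquad
w=\Big(0,\frac{\beta_\uparrow+t_\uparrow}{2},\frac{\beta_\downarrow+t_\downarrow}{2},\beta_-\Big),\tag{2.6}
$$

so that $\beta=u+w$ and $t_k=w_k-u_k$. As angular observables we choose

$$
\begin{aligned}
Q&=aa^\dagger+\tilde a\tilde a^\dagger-\beta\beta^\dagger-\tilde\beta\tilde\beta^\dagger, &L_\pm&=|a_\pm|^2,\qquad R_\pm=|\tilde a_\pm|^2,\\
U_{kl}&=u_ku_l^*+\tilde u_k\tilde u_l^*, &U_{+k}&=u_+u_k^*+\tilde u_+\tilde u_k^*-\tilde a_+\tilde a_k^*,\\
W_{kl}&=w_kw_l^*+\tilde w_k\tilde w_l^*, &W_{-k}&=w_-w_k^*+\tilde w_-\tilde w_k^*-\tilde a_-\tilde a_k^*.
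\end{aligned}\tag{2.7}
$$

These are $16+4+8+8=36$ real quantities. We complete $U$ and $W$ to Hermitian $4\times4$ matrices by setting $U_{++}=L_++R_+-Q_{++}$ and $W_{--}=L_-+R_--Q_{--}$, with zeros in the $-$ row of $U$ and the $+$ row of $W$.

Multiplying out eq. (2.5), we find

$$
\begin{aligned}
M_{\pm\pm}&=2(1\pm x)L_\pm+2(1\mp x)R_\pm-y^2Q_{\pm\pm},\qquad M_{+-}=-y^2Q_{+-},\\
M_{+k}&=-y\,[\,2U_{+k}+(1+x)Q_{+k}\,],\qquad M_{-k}=y\,[\,2W_{-k}+(1-x)Q_{-k}\,],\\
M_{kl}&=2(1-x)U_{kl}+2(1+x)W_{kl}+y^2Q_{kl}.
\end{aligned}\tag{2.8}
$$

The identity $\delta_{ab}\delta_{cd}+\vec\sigma_{ab}\cdot\vec\sigma_{cd}=2\delta_{ad}\delta_{bc}$ inverts eq. (2.4):

$$
M_{ij}(x)=\frac16\int d\Omega_p\,d\Omega_k\,\frac{d^6\Gamma}{dq^2\,dx\,d\Omega_p\,d\Omega_k}\Big(1+\frac3\alpha\hat k\cdot\vec\sigma\Big)_{\lambda_i\lambda_j}\Big(1+\frac3P\hat p\cdot\vec\sigma\Big)_{\kappa_j\kappa_i}.\tag{2.9}
$$

All 36 observables are therefore linear moments of the data.

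These expressions relate to the literature as follows.

- Averaging over $\hat p$ leaves only $M_{++}+M_{\uparrow\uparrow}$, $M_{\downarrow\downarrow}+M_{--}$ and $M_{+\downarrow}+M_{\uparrow-}$. For left-handed neutrinos, these reproduce the ten observables $K_i$ of ref. [1], with the dictionary given below.
- The sixfold distribution with left-handed neutrinos is already known [11]. The basis (2.7) is what makes it possible to invert it.
- $Q$ is the matrix version of the quadratic term in $\cos\theta_\ell$, whose usefulness for universality tests was pointed out in ref. [17].

### 2.2 Transversity Amplitudes

The vector amplitudes $V$ and the tensor amplitudes $T$ enter through

$$
a=V+rT,\qquad\beta=rV+T,\tag{2.10}
$$

and likewise with tildes. We define transversity components by

$$
X_\pm=X_{\parallel1}\pm X_{\perp1},\qquad X_{\uparrow,\downarrow}=X_{\perp0}\pm X_{\parallel0},\qquad t_{\uparrow,\downarrow}=t_\perp\pm t_\parallel,\tag{2.11}
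$$

and write $X_\perp=(X_{\perp1},X_{\perp0})$ and $X_\parallel=(X_{\parallel1},X_{\parallel0})$. Then

$$
\begin{aligned}
V_\perp&=C_{V,+}F_\perp,&V_\parallel&=C_{V,-}F_\parallel,&T_\perp&=C_TG_\perp,&T_\parallel&=C_TG_\parallel,\\
\tilde V_\perp&=\tilde C_{V,+}F_\perp,&\tilde V_\parallel&=\tilde C_{V,-}F_\parallel,&\tilde T_\perp&=\tilde C_TG_\perp,&\tilde T_\parallel&=-\tilde C_TG_\parallel.
\end{aligned}\tag{2.12}
$$

In terms of the helicity form factors, named as in ref. [1],

$$
\begin{aligned}
F_\perp&=N\sqrt{s_-}\,\Big(f_\perp^V,\ \frac{m_+}{\sqrt{q^2}}f_0^V\Big),&
G_\perp&=4N\sqrt{s_-}\,\Big(\frac{m_+}{\sqrt{q^2}}f_\perp^T,\ f_0^T\Big),\\
F_\parallel&=-N\sqrt{s_+}\,\Big(f_\perp^A,\ \frac{m_-}{\sqrt{q^2}}f_0^A\Big),&
G_\parallel&=4N\sqrt{s_+}\,\Big(\frac{m_-}{\sqrt{q^2}}f_\perp^{T5},\ f_0^{T5}\Big),
\end{aligned}\tag{2.13}
$$

$$
\begin{aligned}
t_\perp&=N\sqrt{s_+}\,m_-f_t^V\Big[\frac{m_\ell}{q^2}C_{V,+}+\frac{C_{S,+}}{m_b-m_c}\Big],\\
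t_\parallel&=-N\sqrt{s_-}\,m_+f_t^A\Big[\frac{m_\ell}{q^2}C_{V,-}-\frac{C_{S,-}}{m_b+m_c}\Big].
\end{aligned}\tag{2.14}
$$

The same formula gives $\tilde t$ in terms of the $\tilde C_i$. The normalization is

$$
N^2=\frac{G_F^2|V_{cb}|^2(1-r^2)^2q^2\sqrt{s_+s_-}}{768\pi^3m_{\Lambda_b}^3}\,\mathcal B(\Lambda_c^+\to\Lambda^0\pi^+).
$$

In the notation of ref. [1], $V_{\perp1}=-A_{\perp_1}/(2\sqrt2)$, $V_{\perp0}=A_{\perp_0}/2$ and $t_\perp=rA_{\perp_t}/2$, and likewise for $\parallel$. The components of $T$ follow from those of $V$ by $A\to-2A^T$.

The form factors are real by time-reversal invariance of QCD. We call a set of real form factors *admissible* if they are continuous and nonzero and if $F_\perp$ and $G_\perp$ are linearly independent, that is,

$$
\frac{f_\perp^V\,f_0^T}{f_0^V\,f_\perp^T}\neq\frac{m_+^2}{q^2}.\tag{2.15}
$$

This is a weak requirement. The left-hand side equals one in the heavy-quark limit, while the right-hand side exceeds $(m_+/m_-)^2\simeq5.6$. By a *theory* we mean any choice of the ten complex couplings together with any admissible form factors.

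Finally, the vector–tensor interference cancels in $Q$:

$$
Q=(1-r^2)\big(VV^\dagger+\tilde V\tilde V^\dagger-TT^\dagger-\tilde T\tilde T^\dagger\big).\tag{2.16}
$$

### 2.3 Phenomenology

We first identify which operators are present, then list the linear sum rules, and finally reconstruct the amplitudes. Let $Q^\perp$ and $Q^\parallel$ be the diagonal $2\times2$ blocks of $Q$ in the basis (2.11).

**Result 1 (operator content).** *The following holds in every theory.*

*(a) At any $q^2$, the matrix $Q^\perp$ is positive semidefinite if and only if $C_T=\tilde C_T=0$.*

*(b) Take any $q^2$ interval on which $f_\perp^T/(q^2f_\perp^V)$ is not constant. The integral of $R_++R_-$ over it vanishes if and only if $\tilde C_{V,L}=\tilde C_{V,R}=\tilde C_T=0$.*

*(c) If that integral vanishes, then wherever $U_{++}>0$,*

$$
\tilde t_k\tilde t_l^*=4\big(U_{kl}-U_{k+}U_{+l}/U_{++}\big).\tag{2.17}
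$$

*The right-hand side vanishes if and only if $\tilde C_{S,L}=\tilde C_{S,R}=0$.*

*Proof.* From eq. (2.16),

$$
\frac{Q^\perp}{1-r^2}=\big(|C_{V,+}|^2+|\tilde C_{V,+}|^2\big)F_\perp F_\perp^{\mathsf T}-\big(|C_T|^2+|\tilde C_T|^2\big)G_\perp G_\perp^{\mathsf T}.\tag{2.18}
$$

Without tensor couplings this is positive semidefinite. Otherwise, a nonzero real vector orthogonal to $F_\perp$ is not orthogonal to $G_\perp$ and has a negative expectation value. This proves (a).

For (b), note that $R_++R_-=2|\tilde a_{\perp1}|^2+2|\tilde a_{\parallel1}|^2$, with

$$
\tilde a_{\perp1}=F_{\perp1}\Big[\tilde C_{V,+}+\frac{4m_\ell m_+f_\perp^T}{q^2f_\perp^V}\,\tilde C_T\Big].
$$

This vanishes on the whole interval only if $\tilde C_{V,+}=\tilde C_T=0$. Then $\tilde a_{\parallel1}=\tilde C_{V,-}F_{\parallel1}$ vanishes only if $\tilde C_{V,-}=0$. The converse is immediate.

In case (c) we have $\tilde a=\tilde\beta=0$, so $U=uu^\dagger+\tilde u\tilde u^\dagger$ with $\tilde u_+=0$ and $\tilde u_k=-\tilde t_k/2$. This gives eq. (2.17), and the last claim follows from eq. (2.14). ∎

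No cancellation between couplings can hide an operator from these criteria.

**Result 2 (linear sum rules).** *The observables obey*

$$
\begin{aligned}
&\operatorname{Im}Q^\perp_{10}=\operatorname{Im}Q^\parallel_{10}=0&&\text{in every theory},\\
&R_+=R_-=0&&\text{without right-handed neutrinos},\\
&Q_{\pm\pm}=(1-r^2)(L_\pm+R_\pm)&&\text{without tensor operators}.
\end{aligned}\tag{2.19}
$$

*At fixed $q^2$ there are no other form-factor-independent linear identities in any of the four resulting classes of theories. The number of linearly independent observables is 34 in general, 32 under either restriction, and 30 under both.*

*Proof.* The six independent identities follow from eqs. (2.7), (2.12) and (2.16). They give the upper bounds.

For the lower bounds, first impose both restrictions. The scalar couplings make $t\in\mathbb C^2$ arbitrary, so rescaling $t$ separates the terms of order zero, one and two in $t$.

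- At order zero, $Q=(1-r^2)VV^\dagger$ spans the Hermitian matrices with real diagonal blocks. This gives $3+3+8=14$ dimensions.
- At order one, $Q$ receives no contribution, and $rVt^\dagger$ spans all complex $4\times2$ matrices. It enters $U_{+k}$, $W_{-k}$ and $W_{kl}-U_{kl}$, which gives 12 dimensions.
- At order two, $tt^\dagger$ enters only $U_{kl}+W_{kl}$, which gives 4 dimensions.

The total is 30.

A pure $C_T$ interaction has $R_\pm=0$ and $(1-r^2)L_\pm-Q_{\pm\pm}=(1-r^4)|T_\pm|^2$. The ratio $|T_+/T_-|$ varies with the form factors, so this adds two dimensions. A pure right-handed vector interaction obeys the last line of eq. (2.19) and has $R_\pm=|\tilde V_\pm|^2$, which adds two more. ∎

One combination of the first pair of identities is the known relation $K_{3sc}=0$ [8]. The sum of the last pair is the baryonic counterpart of eq. (3.29) of ref. [14].

Being linear, the sum rules hold in arbitrary $q^2$ bins when $r$ is evaluated event by event. For example, the weight $\frac34(5x^2\mp2x-1)$ evaluates a quadratic polynomial at $x=\mp1$. Eqs. (2.8) and (2.9) then give the event average

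$$
R_\pm=\frac1{32}\frac{d\Gamma}{dq^2}\Big\langle(5x^2\mp2x-1)\Big(1\pm\frac{3\hat k_3}{\alpha}\Big)\Big(1\mp\frac{3\hat p_3}{P}\Big)\Big\rangle.\tag{2.20}
$$

**Result 3 (reconstruction).** *Let the observables at one value of $q^2$ be generated by a theory with only left-handed neutrinos, and let them satisfy*

$$
L_++L_->0,\qquad U_{++}W_{--}>0,\qquad Q_{+-}\neq0.\tag{2.21}
$$

*Then every theory that yields the same observables has the following properties.*

*(a) All five couplings $\tilde C_i$ vanish.*

*(b) Its amplitudes $a$ and $(\beta,t)$ equal the original ones, up to one phase for each. An exception is possible only if $a\in\operatorname{span}(u,w)$ and $\operatorname{Im}(Q_{+-}\beta_+^*\beta_-)\neq0$, and then there is at most one further solution.*

*(c) For each solution in (b), the relative phase of $a$ and $(\beta,t)$ takes at most two values. It is unique if $C_T=0$, or if $\operatorname{Im}(C_{V,+}C_{V,-}^*)\neq0$, or if the ratio $f_0^V/f_\perp^V$ is known.*

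The conditions (2.21) can be checked on the data. For $C_T=0$ they reduce to $V_+V_-\neq0$, so they hold for generic couplings.

The exception in (b) cannot occur if $C_T=0$ or if all couplings are real. In general it requires both scalar couplings to be tuned. Indeed, $a=p_1u+p_2w$ fixes $p_{1,2}=a_\pm/\beta_\pm$. The second condition reads $\operatorname{Im}(p_1p_2^*)\neq0$, so $p_1\neq p_2$, and the $\uparrow,\downarrow$ components then determine $t$.

*Proof of (a).* Primes denote the competing theory. Since $R_\pm=0$, we have $\tilde a'_\pm=0$, and eq. (2.7) gives

$$
u'u'^\dagger+\tilde u'\tilde u'^\dagger=uu^\dagger,\qquad w'w'^\dagger+\tilde w'\tilde w'^\dagger=ww^\dagger.
$$

The right-hand sides have rank one. Hence $(u',\tilde u')=(c_1u,c_2u)$ and $(w',\tilde w')=(d_1w,d_2w)$ for some unit vectors $c,d\in\mathbb C^2$. With $\zeta=c_1d_1^*+c_2d_2^*$, equality of $Q$ in the two theories becomes

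$$
a'a'^\dagger+\tilde a'\tilde a'^\dagger=aa^\dagger+(\zeta-1)\,uw^\dagger+(\zeta^*-1)\,wu^\dagger.\tag{2.22}
$$

The vectors $u$ and $w$ are linearly independent, because $u_+w_-\neq0$ and $u_-=w_+=0$. We show that $\tilde a'=0$ by distinguishing two cases.

Suppose $a\notin\operatorname{span}(u,w)$. Choose a vector $n$ with $n^\dagger a=0$, $n^\dagger u=1$ and $n^\dagger w=1-\zeta$. Its expectation value is $-2|1-\zeta|^2$ on the right of eq. (2.22) and non-negative on the left. Thus $\zeta=1$, and $\tilde a'$ is a multiple of $a$. Since $\tilde a'_\pm=0$ while $L_++L_->0$, this multiple is zero.

Suppose instead $a\in\operatorname{span}(u,w)$. Then eq. (2.22) places $\tilde a'$ in the same span. The only vector there with vanishing $\pm$ components is zero.

Now $\tilde a'_\perp=\tilde C'_{V,+}F'_\perp+r\tilde C'_TG'_\perp=0$ and admissibility imply $\tilde C'_{V,+}=\tilde C'_T=0$. Next, $\tilde a'_\parallel=0$ gives $\tilde C'_{V,-}=0$. Therefore $\tilde\beta'=0$. Its $\pm$ components are $c_2\beta_+$ and $d_2\beta_-$, so $c_2=d_2=0$. It follows that $\tilde t'=0$, and the scalar couplings vanish too.

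*Proof of (b).* We now have $|\zeta|=1$ and $(u',w')=c_1(u,\zeta^*w)$. The value of $\zeta$ fixes $(\beta',t')$ up to a phase, and eq. (2.22) then fixes $a'$ up to a phase. If $a\notin\operatorname{span}(u,w)$, we have already shown that $\zeta=1$.

In general, let $Z=\beta'_+\beta'^*_-=\zeta\beta_+\beta_-^*$. Since $a'_+a'^*_-=Q_{+-}+Z$, this number obeys $|Z|^2=U_{++}W_{--}$ and $|Q_{+-}+Z|^2=L_+L_-$. The solutions are

$$
Z=\frac{D\pm i\sqrt{4|Q_{+-}|^2U_{++}W_{--}-D^2}}{2Q_{+-}^*},\qquad D=L_+L_--U_{++}W_{--}-|Q_{+-}|^2.\tag{2.23}
$$

One of them corresponds to $\zeta=1$. The two coincide exactly when $Q_{+-}\beta_+^*\beta_-$ is real.

*Proof of (c).* Compare two theories with $a'=a$ and $(\beta',t')=z(\beta,t)$, where $z=e^{i\chi}$. Inverting eq. (2.10) gives

$$
\begin{aligned}
(1-r^2)V'&=(1-r^2z)V+r(1-z)T,\\
(1-r^2)T'&=r(z-1)V+(z-r^2)T.
\end{aligned}\tag{2.24}
$$

If $C_T=0$, Result 1(a) implies $T'=0$, and so $z=1$.

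If $C_T\neq0$ and $C_{V,+}=0$, then $V'_\perp$ is a multiple of $T'_\perp\neq0$. Admissibility forces $V'_\perp=0$, and again $z=1$.

If $C_TC_{V,+}\neq0$, we use that $T'_\perp$ is a complex multiple of a real vector. Its two coefficients in the real basis $(F_\perp,G_\perp)$ must then be relatively real, so $\operatorname{Im}[(z-1)(z^*-r^2)C_{V,+}C_T^*]=0$. Explicitly,

$$
\sin\frac\chi2\,\Big[(1+r^2)\sin\frac\chi2\,\operatorname{Im}(C_{V,+}C_T^*)+(1-r^2)\cos\frac\chi2\,\operatorname{Re}(C_{V,+}C_T^*)\Big]=0.
$$

This has at most two solutions modulo $2\pi$.

Moreover, $T'_\parallel$ must carry the same phase as $T'_\perp$, namely that of $(z-r^2)C_T$ modulo $\pi$. Both $(z-1)C_{V,+}$ and $(z-1)C_{V,-}$ are then real multiples of this number. If $\operatorname{Im}(C_{V,+}C_{V,-}^*)\neq0$, this requires $z=1$.

Finally, if $f_0^V/f_\perp^V$ is known, $V'_\perp$ must be a multiple of $F_\perp$. The first line of eq. (2.24) then gives $(1-z)C_T=0$. ∎

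The proof is constructive. Outside the exception in (b), the sign in eq. (2.23) is the one for which $Q+\beta\beta^\dagger$ has rank one. For real couplings or for $C_T=0$, the square root vanishes.

Integrating $|\psi^{L,-}|^2$ over $x$ gives the rate for negative lepton helicity,

$$
\frac{d\Gamma_-}{dq^2}=4(L_++L_-)+2\sum_k\Big[Q_{kk}+U_{kk}+W_{kk}+2\operatorname{Re}\frac{U_{k+}W_{-k}}{Z^*}\Big].\tag{2.25}
$$

The longitudinal lepton polarization $1-2\,d\Gamma_-/d\Gamma$ thus follows from spin-summed data, with no values assumed for form factors or couplings.

If the form factors are supplied, eqs. (2.12) and (2.14) turn the amplitudes into the five Wilson coefficients, up to a common phase. Outside the exception in (b), a single value of $q^2$ then fixes all 25 bilinears.

## 3 Results in the Heavy-Quark Limit

In the heavy-quark limit, at zeroth order in $\alpha_s$, all ten form factors equal one Isgur–Wise function, and the quark masses equal the baryon masses. These form factors are admissible.

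Let $\eta_b$ and $\eta_c$ be the baryon rapidities in the dilepton frame, with $\Sigma=(\eta_c+\eta_b)/2$ and $\Delta=(\eta_c-\eta_b)/2$. Using eq. (A.4) and dropping a common factor, the SM has

$$
V=(-e^{-\Delta},-e^{-\Sigma},e^{\Sigma},-e^{\Delta}),\qquad t=r\,(e^{-\Sigma},e^{\Sigma}).
$$

In the matrix form (2.3), its amplitudes are

$$
\psi^-_{\rm SM}=\begin{pmatrix}ye^{-\Sigma}&-(1+x)e^{-\Delta}\\(1-x)e^{\Delta}&-ye^{\Sigma}\end{pmatrix},\qquad
\psi^+_{\rm SM}=r\begin{pmatrix}(1-x)e^{-\Sigma}&-ye^{-\Delta}\\-ye^{\Delta}&(1+x)e^{\Sigma}\end{pmatrix}.\tag{3.1}
$$

We compare these with two scalar–tensor combinations familiar from leptoquark exchange [19, 20].

**An unpolarized $\Lambda_b$ does not suffice.** Take $\tilde C_{S,R}=-4\tilde C_T=1$, with all other couplings zero. Then

$$
\tilde T=(e^{-\Sigma},e^{-\Delta},-e^{\Delta},e^{\Sigma}),\qquad\tilde t=(e^{-\Delta},e^{\Delta}),
$$

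and eq. (2.5) gives

$$
\psi^{R,\pm}=\psi^\pm_{\rm SM}\;i\sigma_2.\tag{3.2}
$$

The unitary matrix $i\sigma_2$ acts only on the $\Lambda_b$ spin, so it drops out when $P=0$. Consider the family

$$
C_{V,L}=\cos\varphi,\qquad\tilde C_{S,R}=-4\tilde C_T=\sin\varphi.\tag{3.3}
$$

Every member has the same unpolarized distribution as the SM, at every $q^2$ and for every lepton mass. This includes all correlations with the lepton spin, and hence with the $\tau$ decay products.

No criterion based on unpolarized data can therefore detect tensor interactions or right-handed neutrinos for all admissible form factors. For $P\neq0$, Result 1 detects both whenever $\sin\varphi\neq0$.

**The exception in Result 3(b) does occur.** Take $C_{V,L}=1$ and $C_{S,L}=-4C_T=g$. Then

$$
\begin{aligned}
\psi^{L,-}&=\operatorname{diag}(1+rge^{\eta_c},\,1+rge^{-\eta_c})\,\psi^-_{\rm SM},\\
\psi^{L,+}&=\operatorname{diag}(r+ge^{\eta_c},\,r+ge^{-\eta_c})\,\psi^+_{\rm SM}/r.
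\end{aligned}\tag{3.4}
$$

If $i$ and $j$ lie in the same row, $M_{ij}$ involves only the moduli of these factors. If they lie in different rows, eq. (3.1) gives $\psi^+_{{\rm SM},i}\psi^+_{{\rm SM},j}=-r^2\psi^-_{{\rm SM},i}\psi^-_{{\rm SM},j}$, and so

$$
M_{ij}=(1-r^2)(1-|g|^2)\,\psi^-_{{\rm SM},i}\,\psi^-_{{\rm SM},j}.
$$

The distribution is thus invariant under $g\to g^*$. For non-real $g$ with $|g|\neq1$, the conditions (2.21) hold, and the two sets of amplitudes differ by more than phases.

## 4 Summary

We have expressed the decay of a polarized $\Lambda_b$, for all ten dimension-six operators, through 36 angular observables. They identify tensor interactions and right-handed neutrinos by necessary and sufficient criteria, and they obey exactly the linear sum rules (2.19). For left-handed neutrinos they determine the ten transversity amplitudes up to a common phase and an at most fourfold ambiguity. Without tensor interactions, and in particular in the SM, the solution is unique. Apart from the qualitative condition of admissibility, no hadronic input enters.

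These are exact statements about the distribution, and we have not estimated the statistical precision that can be reached. The sum rules, and the positivity of $Q^\perp$ without tensors, survive binning in $q^2$, whereas the reconstruction is pointwise. The reconstruction is best suited to $\ell=\tau$, because $U_{++}$ and $W_{--}$ are of order $m_\ell^2/q^2$ in the SM. When right-handed neutrinos are present we detect them, but we do not reconstruct all twenty amplitudes. The natural setting for these measurements is a future $Z$ factory.

## A Kinematics

The axis $e_3$ points along the $\Lambda_c$ momentum in the $\Lambda_b$ rest frame. The $\Lambda_c$ and dilepton rest frames are reached by boosts along $e_3$, and both baryon spins are quantized along it. In the dilepton frame the lepton moves along $\hat n=(y,0,x)$. The angle $\phi$ of ref. [1] is the azimuth of $-\hat k$.

Let $\xi_\pm$ be the eigenspinors of $\hat n\cdot\vec\sigma$. With $e_\theta=(x,0,-y)$,

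$$
\xi_\pm^\dagger\vec\sigma\,\xi_\pm=\pm\hat n,\qquad\xi_\mp^\dagger\vec\sigma\,\xi_\pm=e_\theta\pm ie_2.
$$

Up to common factors, the chiral components $(u_L,u_R)$ of the lepton spinor are $(\xi_-,r\xi_-)$ for negative helicity and $(r\xi_+,\xi_+)$ for positive helicity. The antineutrino spinors are $v_L=\xi_+$ and $v_R=\xi_-$.

Let $H^\mu=(H^0,\vec V)$, $H_S$ and $H_{\mu\nu}$ be the hadronic matrix elements, including their Wilson coefficients. In the chiral representation $\sigma^{0j}=\operatorname{diag}(-i\sigma^j,i\sigma^j)$ and $\sigma^{jk}=\epsilon_{jkl}\operatorname{diag}(\sigma^l,\sigma^l)$. The amplitudes for the two neutrino chiralities are therefore

$$
\begin{aligned}
&u_L^\dagger(H^0+\vec V\cdot\vec\sigma)v_L+u_R^\dagger(H_S+\vec T\cdot\vec\sigma)v_L,&T^j&=-2iH_{0j}+\epsilon_{jkl}H_{kl},\\
&u_R^\dagger(\tilde H^0-\vec{\tilde V}\cdot\vec\sigma)v_R+u_L^\dagger(\tilde H_S-\vec{\tilde T}\cdot\vec\sigma)v_R,&\tilde T^j&=-2i\tilde H_{0j}-\epsilon_{jkl}\tilde H_{kl}.
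\end{aligned}\tag{A.1}
$$

With eq. (2.10) and $t=rH^0+H_S$, they become

$$
\begin{aligned}
\psi^{L,-}&=\vec a\cdot(e_\theta+ie_2),&\psi^{L,+}&=t+\vec\beta\cdot\hat n,\\
\psi^{R,+}&=-\vec{\tilde a}\cdot(e_\theta-ie_2),&\psi^{R,-}&=\tilde t+\vec{\tilde\beta}\cdot\hat n.
\end{aligned}\tag{A.2}
$$

Rotational symmetry about $e_3$ makes $t$ diagonal in the baryon spins. It also forces each hadronic vector to take the form

$$
\vec X=\operatorname{diag}(X_\uparrow,X_\downarrow)\,e_3+X_+\sigma_+(e_1-ie_2)+X_-\sigma_-(e_1+ie_2),\tag{A.3}
$$

where $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$. Inserting this into eq. (A.2) gives eq. (2.5).

By parity, polar vectors have only $\perp$ components and axial vectors only $\parallel$ components. The two terms of $T^j$ are polar and axial, respectively, which explains the sign of $\tilde T_\parallel$ in eq. (2.12).

Each helicity form factor multiplies the corresponding bilinear of the free baryon spinors $\sqrt m\,(e^{-\eta\sigma_3/2}\chi,\,e^{\eta\sigma_3/2}\chi)$. These bilinears are evaluated with

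$$
2\sqrt{m_{\Lambda_b}m_{\Lambda_c}}\,(\sinh\Delta,\ \cosh\Delta,\ \sinh\Sigma,\ \cosh\Sigma)=\Big(\sqrt{s_-},\ \sqrt{s_+},\ \frac{m_+\sqrt{s_-}}{\sqrt{q^2}},\ \frac{m_-\sqrt{s_+}}{\sqrt{q^2}}\Big).\tag{A.4}
$$

The result is eqs. (2.13) and (2.14), which agree with the amplitudes of refs. [1, 18] up to conventions.

## B Visible $\tau$ Decay Products

Given the $\Lambda_b$ momentum, the 36 observables are also linear moments of the visible distribution in $\tau\to\pi\nu$. The argument adapts the approach of ref. [10] to resolved baryon spins.

Fix $q^2$, $\hat p$ and $\hat k$ in a frame attached to the hadrons. By eq. (A.2), the spin-summed $\tau$ distribution $f(\hat n)$ contains only spherical harmonics with $J\le2$.

Write the pion direction in the $\tau$ frame as $c\,\hat n+\sqrt{1-c^2}\,\hat e$, with $\hat e\perp\hat n$. The value of $c$ is fixed by the pion energy in the dilepton frame. The pion direction in that frame is $\hat m=\hat n\cos\gamma+\hat e\sin\gamma$, with a known function $\gamma(c)$. Events are distributed as

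$$
f(\hat n)+\vec S(\hat n)\cdot\big(c\,\hat n+\sqrt{1-c^2}\,\hat e\big),
$$

where $\vec S/f$ is the $\tau$ polarization.

Averaging $Y_{JM}(\hat m)$ over $\hat e$ gives $P_J(\cos\gamma)Y_{JM}(\hat n)$, with $P_J$ the Legendre polynomial. Averaging $\hat e\,Y_{JM}(\hat m)$ gives $\sin\gamma\,P_J'(\cos\gamma)\nabla Y_{JM}(\hat n)/[J(J+1)]$ for $J\geq1$, and zero for $J=0$. The visible moment at fixed $c$ is therefore proportional to

$$
f_{JM}\,P_J(\cos\gamma)+g_{JM}\,c\,P_J(\cos\gamma)+h_{JM}\sqrt{1-c^2}\,\sin\gamma\,P_J'(\cos\gamma).
$$

Here $f_{JM}$ is the desired moment of $f$, while $g_{JM}$ and $h_{JM}$ depend on $\vec S$ but not on $c$. The last term is absent for $J=0$.

The three functions of $c$ are linearly independent: at $c=\pm1$ the third vanishes and $|P_J(\cos\gamma)|=1$, which separates the first two. A weight in $c$ that is orthogonal to the last two functions, but not to the first, therefore isolates $f_{JM}$.
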